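\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\so}{{\mathscr O}}
\newcommand{\sg}{{\mathscr G}}
\newcommand{\sh}{{\mathscr H}}
\newcommand{\R}{{\mathrm R}}
\newcommand{\eet}{\text{\rm\'et}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Drinfeld symmetric spaces and Kummer theory]
{Integral $p$-adic \'etale cohomology of Drinfeld symmetric spaces via Kummer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

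\begin{abstract}
We give an elementary proof of the theorem of Colmez--Dospinescu--Nizio{\l} identifying the integral $p$-adic \'etale cohomology of Drinfeld symmetric spaces with duals of generalized Steinberg representations. The proof is an induction on the dimension, based on Kummer theory for affinoids in the affine line. It uses neither $p$-adic Hodge theory nor formal models, and it treats the coefficients $\Z/N$ for all $N$ at once.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a finite extension $K$ of $\Q_p$. Write $C$ for the completion of an algebraic closure of $K$ and $\sg_K$ for the absolute Galois group of $K$. Removing all $K$-rational hyperplanes from ${\mathbb P}^d_K$ leaves the Drinfeld symmetric space ${\mathbb H}^d_K$, on which $G={\rm GL}_{d+1}(K)$ acts. Its cohomology is described by the generalized Steinberg representations $\Sp_i$ of $G$, recalled in Section~\ref{flags}. Their duals carry the weak topology and the trivial action of $\sg_K$.

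This paper gives a new proof of the following result.

\begin{theorem}\label{main}
{\rm (Colmez--Dospinescu--Nizio{\l}, \cite[Th.~1.1]{CDN4})}
For every $i\geq 0$ there are $G\times\sg_K$-equivariant topological isomorphisms
$$\Sp_i(\Z_p)^*\simeq H^i_{\eet}({\mathbb H}^d_C,\Z_p(i)),\qquad
\Sp_i(\F_p)^*\simeq H^i_{\eet}({\mathbb H}^d_C,\F_p(i)).$$
They commute with reduction modulo $p$, and inverting $p$ in the first one gives the isomorphism of \cite{CDN3}. All these groups vanish for $i>d$.
\end{theorem}

For $d=1$ the theorem goes back to Drinfeld \cite{Dr} and is proved by Kummer theory, see \cite{FvdP}, \cite{CDN1}. For torsion coefficients prime to $p$ its analog is due to Schneider--Stuhler \cite{SS}, whose method needs the open disc to be acyclic and therefore excludes $p$-torsion. The proof in \cite{CDN4} goes through $A_{\rm inf}$-cohomology \cite{BMS1}, \cite{BMS2}, \cite{CK}. It also needs the integral de Rham cohomology of the semistable model, computed in \cite{CDN3} from \cite{SS}, \cite{IS} and the acyclicity and irreducibility theorems of Grosse-Kl\"onne. Pignon-Ywanne \cite{PY} has since recovered the $\F_p$-cohomology from the compactly supported cohomology of \cite{CDHN}, by proving a Poincar\'e duality in Mann's six functor formalism. Other approaches to the rational pro-\'etale cohomology are due to Orlik \cite{Or} and Bosco \cite{Bo}.

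We use none of these computations. The geometric inputs are classical facts about functions on a disc with holes, the basic properties of Berkovich's \'etale cohomology, and Artin's vanishing theorem for affine varieties. The $A_{\rm inf}$-cohomology, an intermediate step in \cite{CDN4}, is not computed here.

\medskip
\noindent{\em \'Etale cohomology of affinoids.}
Let $X={\mathbb H}^d_C$ and $\Lambda=\Z/N$, with $N\geq 1$ arbitrary. For an affinoid $U\subset X$, integration of products of Kummer classes over a flag variety gives a regulator with finite image
$$r_U:\Sp_i(\Lambda)^*\to H^i_{\eet}(U,\Lambda(i)).$$
If $p$ divides $N$, the target is in general infinite. We show that the classes outside the image do not extend far beyond $U$.

\begin{theorem}\label{key}
Let $i\geq 0$.
\begin{enumerate}
\item Every affinoid $U\subset X$ lies in an affinoid $U'\subset X$ such that the image of $H^i_{\eet}(U',\Lambda(i))$ in $H^i_{\eet}(U,\Lambda(i))$ is the image of $r_U$.
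\item If $\mu\in\Sp_i(\Lambda)^*$ and $r_U(\mu)=0$ for all $U$, then $\mu=0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} follows by passing to the limit over $U$ and over $N=p^m$.

\medskip
\noindent{\em Proof of Theorem~\ref{key}.}
Forgetting the last coordinate gives a map $f:{\mathbb H}^d_C\to{\mathbb H}^{d-1}_C$. Its fiber over $(z_1,\dots,z_{d-1})$ is the complement in ${\mathbb A}^1$ of $K+Kz_1+\dots+Kz_{d-1}$, which is an increasing union of discs with holes $W_n$. Up to a rational function, a unit on $W_{n+w}$ is close to $1$ on $W_n$, so it is an $N$-th power there as soon as $w\geq v_p(N)+2$. This bound does not depend on the fiber. It follows that $f$ satisfies a Leray--Hirsch theorem, up to classes that die under restriction (Proposition~\ref{LH}). The duals of the Steinberg representations satisfy a matching recursion in $d$ (Proposition~\ref{rec}), and the regulator carries one recursion to the other.

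\medskip
\noindent{\em Origin of the ideas.}
Section~\ref{line} is a quantitative form of the known proof for $d=1$. The induction is modeled on Arnol'd's computation for configuration spaces \cite{Ar} and its extension to fiber-type arrangements \cite{FR}. Replacing homotopy invariance by a statement about discs of growing radius is a known device; see \cite{KST} for Picard groups. Integration of symbols is due to Iovita--Spiess \cite{IS} and is used in \cite{CDN3}, \cite{CDN4}, with tuples of hyperplanes in place of flags. Section~\ref{symbols} is a profinite version of the description of Orlik--Solomon algebras by flags \cite{OS}, \cite{SV}, and Proposition~\ref{rec} is an instance of restriction to the mirabolic subgroup in the style of \cite{BZ}.

\medskip
\noindent{\em Notation and conventions.}
We normalize absolute values by $|p|=p^{-1}$. Until Section~\ref{limit} we fix $N\geq 1$ and set
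$$\Lambda=\Z/N,\qquad w=v_p(N)+2,\qquad H^i(Y)=H^i_{\eet}(Y,\Lambda(i)).$$
Cup products are written as products. We work with Berkovich spaces, and affinoids are strictly affinoid. For the spaces considered here this gives the same cohomology as the rigid or adic \'etale site \cite[Th.~8.3.5]{Hu}.

Cohomology with $\Z_p$-coefficients is continuous \'etale cohomology, that is, the cohomology of $\R\varprojlim_m\R\Gamma_{\eet}(X,\Z/p^m(i))$. The cohomology groups of $X$ carry the coarsest topology for which the maps to the discrete groups $H^i_{\eet}(U,\Z/N(i))$ are continuous, for $U$ affinoid (and $N=p^m$ in the case of $\Z_p$).\footnote{This is the quotient topology used in \cite{CDN4}. Indeed, if $A$ is the limit of a surjective tower of complexes $A_n$ of discrete modules, the cocycles of $\ker(A\to A_n)$ map onto $\ker(H^i(A)\to H^i(A_n))$.}

\section{Preliminaries}

\subsection{Towers}\label{towers}
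A tower $(M_n)_{n\geq 0}$ in an abelian category is {\em null} if for each $n$ there is $m\geq n$ such that $M_m\to M_n$ is zero. A morphism of towers is a {\em pro-isomorphism} if its kernel and cokernel are null. Null towers form a Serre subcategory, so the five lemma holds for pro-isomorphisms. A pro-isomorphism of towers of sheaves induces pro-isomorphisms on cohomology: factor it through its image and use the two long exact sequences.

\subsection{\'Etale cohomology and Kummer classes}
We use the following two facts, valid for every $N$ in characteristic $0$.

\begin{theorem}\label{Berk}
{\rm (Berkovich, \cite[Th.~5.3.1 and \S6.1]{Be})}
\begin{enumerate}
\item Let $f:W\to B$ be a morphism of affinoids and $y\in B$. Let $W_y$ be the fiber, taken over a completed algebraic closure of the completed residue field of $y$. Then restriction identifies the stalk of $\R^qf_*\Lambda$ at $y$ with $H^q_{\eet}(W_y,\Lambda)$.
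\item If $W$ is a one-dimensional affinoid over a complete algebraically closed field and $\Pic(W)=0$, then $H^q_{\eet}(W,\Lambda)=0$ for $q\geq 2$.
\end{enumerate}
\end{theorem}

Let us recall the reason for (2). The topological space $|W|$ has dimension $\leq 1$, and the completed residue fields of its points have cohomological dimension $\leq 1$ \cite[\S1.2, \S2.5]{Be}. The Leray spectral sequence for $W_{\eet}\to|W|$ therefore gives the vanishing for $q\geq 3$. It also identifies $H^2_{\eet}(W,\mu_N)$ with $H^1(|W|,\so^*/\so^{*N})$, which is a quotient of $\Pic(W)$.

For an analytic space $Y$ over $C$, let $\kappa:\so(Y)^*\to H^1(Y)$ be the Kummer map. Its kernel consists of the $N$-th powers, and so contains $C^*$.

\begin{lemma}\label{kummer}
\begin{enumerate}
\item If $Y$ is affinoid and $|u-1|\leq p^{-w}$ on $Y$, then $\kappa(u)=0$.
\item If $u_1,\dots,u_j\in\so(Y)^*$ are algebraically dependent over $C$, then $\kappa(u_1)\cdots\kappa(u_j)=0$. In particular $\kappa(u)^2=0$ for every unit $u$.
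\end{enumerate}
\end{lemma}

\begin{proof}
(1) The binomial series $(1+x)^{1/N}$ converges for $|x|<|N|p^{-1/(p-1)}$.

(2) The product is pulled back from the affine scheme ${\rm Spec}\,C[u_1^{\pm1},\dots,u_j^{\pm1}]$. This scheme has dimension $<j$, so its $H^j$ vanishes by Artin's theorem \cite[XIV, Cor.~3.2]{SGA4}.
\end{proof}

\subsection{Discs with holes}\label{line}
Let $C'$ be a complete algebraically closed extension of $C$ and $Z\subset C'$ a finite-dimensional $K$-subspace. For $n\geq 0$ set
$$W_n(Z)=\{t\in{\mathbb A}^1_{C'}:\ |t|\leq p^n,\ \ |t-a|\geq p^{-n}\text{ for all }a\in Z\}.$$
The {\em holes} of $W_n(Z)$ are the discs $|t-a|<p^{-n}$ with $a\in Z$ and $|a|\leq p^n$. There are finitely many, since closed balls in $Z$ are compact. Choose a center $a_j\in Z$ for each hole. We use the following classical facts about a closed disc minus finitely many open discs \cite[Ch.~2]{FvdP}, where $\|\cdot\|$ is the supremum norm.
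\begin{itemize}
\item[(a)] $W_n(Z)$ is connected and $\so(W_n(Z))$ is a principal ideal domain.
\item[(b)] Every unit can be written $b\prod_j(t-a_j)^{m_j}(1+h)$ with $b\in C'^*$ and $\|h\|<1$. The integers $m_j$ are unique.
\item[(c)] (Mittag-Leffler decomposition) Every function $h$ has a convergent expansion
$$h=b_0+\sum_{l\geq1}b_l\,(p^nt)^l+\sum_j\sum_{l\geq1}b_{j,l}\Big(\frac{p^n}{t-a_j}\Big)^l$$
whose coefficients have absolute value at most $\|h\|$.
\end{itemize}

\begin{lemma}\label{curve}
\begin{enumerate}
\item $H^0(W_n(Z))=\Lambda$, and $H^q(W_n(Z))=0$ for $q\geq2$.
\item The image of $H^1(W_{n+w}(Z))\to H^1(W_n(Z))$ is spanned by the $\kappa(t-a)$, $a\in Z$.
\item If a finite sum $\sum_{a\in Z}\lambda_a\kappa(t-a)$, with $\lambda_a\in\Lambda$, vanishes in $H^1(W_n(Z))$, then $\sum_{a\in\Delta}\lambda_a=0$ for every hole $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (1) follows from (a) and Theorem~\ref{Berk}(2). By (a) and the Kummer sequence, every class in $H^1$ is the class of a unit.

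For (2), it thus suffices by (b) to show that $\kappa(1+h)$ vanishes on $W_n(Z)$ if $\|h\|<1$ on $W_{n+w}(Z)$. Expand $h$ on $W_{n+w}(Z)$ as in (c). On $W_n(Z)$ the functions $p^{n+w}t$ and $p^{n+w}/(t-a)$, $a\in Z$, are bounded by $p^{-w}$. Hence $|h-b_0|\leq p^{-w}$ there. As $|b_0|<1$, Lemma~\ref{kummer}(1) applies to $(1+h)/(1+b_0)$.

For (3), the exponent $m_j$ in (b) is a homomorphism from the units to $\Z$, so modulo $N$ it factors through $H^1$. Its value on $t-a$ is $1$ if $a$ lies in the $j$-th hole and $0$ otherwise. Indeed, $t-a=(t-a_l)\big(1+\frac{a_l-a}{t-a_l}\big)$ if $a$ lies in the $l$-th hole, and $t-a=-a(1-t/a)$ if $|a|>p^n$.
\end{proof}

\section{Symbol maps}\label{symbols}

Let $V$ be the space of linear forms on $K^{d+1}$, with basis $z_0,\dots,z_d$ and the corresponding maximum norm $\|\cdot\|$. We allow $d=0$, in which case $X$ is a point. Setting $z_0=1$, we view $V=K+Kz_1+\dots+Kz_d$ as a space of functions on ${\mathbb A}^d_C$. Then $X$ is the locus where no nonzero element of $V$ vanishes.

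If $U\subset X$ is affinoid, $|\ell(x)|$ is continuous and nonzero on the compact space $\{\|\ell\|=1\}\times U$. So there is an integer $c\geq0$ such that
\begin{equation}\label{bound}
p^{-c}\|\ell\|\leq|\ell(x)|\leq p^c\|\ell\|\qquad(\ell\in V,\ x\in U).
\end{equation}

\subsection{Generalized Steinberg representations and measures on flags}\label{flags}
\subsubsection{Definitions}
Let $\Gr_j(V)$ be the profinite set of $j$-dimensional subspaces of $V$, and $\Fl_i(V)$ that of flags $F=(F_1\subset\dots\subset F_i)$ with $\dim F_j=j$. For a ring $R$, let $\Sp_i(R)$ be the quotient of the module $\LC(\Fl_i(V),R)$ of locally constant functions by the span of the functions that are independent of some $F_j$.

For $i\leq d$, taking annihilators in $K^{d+1}$ identifies $\Fl_i(V)$ with $G/P_{\{1,\dots,d-i\}}$, so this is the definition of \cite[\S4.1]{CDN4}. For $i>d$ it gives $0$: either $\Fl_i(V)$ is empty, or $F_i=V$ for every flag.

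We abbreviate
$$S_i(V)=\Sp_i(\Lambda)^*=\Hom(\Sp_i(\Z),\Lambda),\qquad S_{-1}(V)=0.$$
Thus $S_i(V)$ is the compact module of $\Lambda$-valued measures $\mu$ on $\Fl_i(V)$ such that $\pi_{j*}\mu=0$ for $1\leq j\leq i$, where $\pi_j:\Fl_i(V)\to\prod_{l\neq j}\Gr_l(V)$ forgets $F_j$. A locally constant function with values in any $\Lambda$-module can be integrated against $\mu$, and the integral is $0$ if the function is independent of some $F_j$.

\subsubsection{Apartment classes}
Let $\ell_0,\dots,\ell_i\in V$ be linearly independent. For a permutation $\sigma$ of $\{0,\dots,i\}$, let $F^\sigma$ be the flag with $F^\sigma_j=\langle\ell_{\sigma(1)},\dots,\ell_{\sigma(j)}\rangle$. Define the {\em apartment class}
$$[\ell_0,\dots,\ell_i]=\sum_\sigma\sgn(\sigma)\,\delta_{F^\sigma}.$$
It lies in $S_i(V)$, because $\pi_j(F^\sigma)=\pi_j(F^{\sigma\tau_j})$ for the transpositions $\tau_j=(j,j+1)$, $1\leq j<i$, and $\tau_i=(i,0)$.

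\subsection{Recursion on the dimension}\label{recursion}
Let $d\geq1$ and $i\geq1$. Write $t=z_d$ and $V=E\oplus Kt$, with $E=K+Kz_1+\dots+Kz_{d-1}$. We identify $S_i(E)$ with the set of $\mu\in S_i(V)$ supported on the closed subset $\Fl_i(E)$.

The open subset $\{F_1\not\subset E\}$ of $\Fl_i(V)$ is homeomorphic to $E\times\Fl_{i-1}(E)$. Here $F$ corresponds to $(a,F')$, where $F_1=K(t-a)$ and $F'_j=F_{j+1}\cap E$. For $\mu\in S_i(V)$ and $A\subset E$ compact open, define a measure $\partial_A\mu$ on $\Fl_{i-1}(E)$ by
$$(\partial_A\mu)(\phi)=\mu(1_A\otimes\phi),$$
where $1_A\otimes\phi$ is extended by zero. If $\phi$ is independent of $F'_j$, then $1_A\otimes\phi$ is independent of $F_{j+1}$. Hence $\partial_A\mu\in S_{i-1}(E)$.

Let $D(E,S_{i-1}(E))$ be the module of finitely additive functions from compact open subsets of $E$ to $S_{i-1}(E)$, with the topology of pointwise convergence. Then $\mu\mapsto(\partial_A\mu)_A$ is a continuous map $\partial$ to this module. For $a\in E$ and linearly independent $\ell_0,\ell_2,\dots,\ell_i\in E$ we have
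\begin{equation}\label{residue}
\partial[\ell_0,t-a,\ell_2,\dots,\ell_i]=\delta_a\otimes[\ell_0,\ell_2,\dots,\ell_i],
\end{equation}
since only the permutations with $\sigma(1)=1$ contribute.

\begin{proposition}\label{rec}
\begin{enumerate}
\item The kernel of $\partial:S_i(V)\to D(E,S_{i-1}(E))$ is $S_i(E)$.
\item $S_i(E)$ and the classes $[\ell_0,t-a,\ell_2,\dots,\ell_i]$ of \eqref{residue} span a dense submodule of $S_i(V)$.
\item For all $d,i\geq0$, the apartment classes span a dense submodule of $S_i(V)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\Sigma_j=\{F_j\subset E\}$. These are closed subsets, $\Sigma_i=\Fl_i(E)$, and $\partial\mu=0$ means that $\mu$ is supported on $\Sigma_1$. It suffices to show that if $\mu\in S_i(V)$ is supported on $\Sigma_j$, with $j<i$, then it is supported on $\Sigma_{j+1}$.

View $\mu$ as a measure on $\Sigma_j$, and let $\Omega$ be a compact open subset of $\Sigma_j\setminus\Sigma_{j+1}$. A flag of $\Sigma_j$ with $F_{j+1}\not\subset E$ satisfies $F_j=F_{j+1}\cap E$. So the compact sets $\pi_j(\Omega)$ and $\pi_j(\Sigma_j\setminus\Omega)$ are disjoint. Choose a compact open set $\Omega'$ containing the first and missing the second. Then $\mu(\Omega)=(\pi_{j*}\mu)(\Omega')=0$.

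(2) and (3). Claim (3) is clear if $d=0$ or $i=0$. In the other cases it follows from (2) and from (3) for $E$. By induction on $d$, it remains to deduce (2) from (3) for $E$. Let $M$ be the closure of the span in (2). The module $\partial M$ is compact, so by \eqref{residue} it contains $\delta_a\otimes\nu$ for all $a\in E$ and $\nu\in S_{i-1}(E)$. These elements span a dense submodule, hence $\partial M=D(E,S_{i-1}(E))$. As $M\supset\ker\partial$ by (1), we get $M=S_i(V)$.
\end{proof}

\subsection{Integrating symbols over flags}
For nonzero $\ell_0,\dots,\ell_i\in V$, define the symbol
$$\psi(\ell_0,\dots,\ell_i)=\kappa(\ell_1/\ell_0)\cdots\kappa(\ell_i/\ell_0)\in H^i(X).$$

\begin{proposition}\label{reg}
For every affinoid $U\subset X$ there is a unique continuous linear map $r_U$ from $S_i(V)$ to the discrete module $H^i(U)$ such that
$$r_U([\ell_0,\dots,\ell_i])=\psi(\ell_0,\dots,\ell_i)|_U.$$
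These maps commute with restriction to smaller affinoids.
\end{proposition}

\begin{proof}
Uniqueness, and hence the last claim, follow from Proposition~\ref{rec}(3).

By \eqref{bound} and Lemma~\ref{kummer}(1), the map $\ell\mapsto\kappa(\ell)\in H^1(U)$ is locally constant on $V\setminus\{0\}$. Call {\em selection} a continuous map $s:\coprod_{j=1}^i\Gr_j(V)\to V\setminus\{0\}$ that sends each subspace to one of its own vectors. Selections exist locally, with any prescribed value at a given point. Since $\Gr_j(V)$ is profinite, they exist globally, with prescribed values at finitely many points. Set
$$r_U(\mu)=\int_{\Fl_i(V)}\kappa(s(F_1))\cdots\kappa(s(F_i))\,d\mu(F).$$
This is continuous and linear in $\mu$.

We claim that it does not depend on $s$. It suffices to compare selections $s,s'$ that differ on a single $\Gr_j(V)$. Put $x_l=\kappa(s(F_l))$ and $x'=\kappa(s'(F_j))$. The $j+1$ vectors $s(F_1),\dots,s(F_j),s'(F_j)$ lie in $F_j$, so they are linearly dependent. Lemma~\ref{kummer}(2), applied to the functions $s(F_l)/s'(F_j)$ for $l\leq j$, gives
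$$(x_1-x')\cdots(x_{j-1}-x')\cdot(x_j-x')\,x_{j+1}\cdots x_i=0.$$
Expand the first $j-1$ factors. One term is $x_1\cdots x_{j-1}(x_j-x')x_{j+1}\cdots x_i$, the difference of the two integrands. Every other term omits some $x_l$ with $l<j$, so it is independent of $F_l$ and has integral $0$. This proves the claim.

To evaluate $r_U$ on $[\ell_0,\dots,\ell_i]$, choose $s$ with $s(\langle\ell_l:l\in I\rangle)=\ell_{\max I}$ for all nonempty $I\subsetneq\{0,\dots,i\}$. Put $e_l=\kappa(\ell_l)$. Since $e_l^2=0$, the integrand vanishes at $F^\sigma$ unless $\sigma(1)<\dots<\sigma(i)$. Such a $\sigma$ is determined by $l=\sigma(0)$ and has sign $(-1)^l$. Therefore
$$r_U([\ell_0,\dots,\ell_i])=\sum_{l=0}^i(-1)^le_0\cdots\widehat{e_l}\cdots e_i=(e_1-e_0)\cdots(e_i-e_0),$$
which is the required symbol.
\end{proof}

\section{The cohomology of affinoids in Drinfeld symmetric spaces}

In this section we prove Theorem~\ref{key}. Let $d\geq1$ and $X'={\mathbb H}^{d-1}_C$. The space $E$ of Section~\ref{recursion} plays the role of $V$ for $X'$, and
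$$X=\{(y,t)\in X'\times{\mathbb A}^1:\ t\neq a(y)\text{ for all }a\in E\}.$$
Let $f:X\to X'$ be the projection and $E_0$ the unit ball of $E$.

\subsection{The fibration}
Fix an affinoid $B\subset X'$ and an integer $c\geq0$ for which \eqref{bound} holds on $B$, for elements of $E$. For $n\geq0$ set
$$W_n=W_n(B)=\{(y,t)\in B\times{\mathbb A}^1:\ |t|\leq p^n,\ \ |t-a(y)|\geq p^{-n}\text{ for all }a\in E\}.$$
The condition attached to $a$ is automatic if $\|a\|>p^{n+c}$, and it depends only on $a$ modulo $p^{n+c+1}E_0$. So finitely many conditions suffice, and $W_n$ is an affinoid in $X$. By \eqref{bound}, every affinoid of $X$ lies in some $W_n(B)$. The geometric fiber $W_{n,y}$ of $f_n:W_n\to B$ at $y$ is the affinoid $W_n(Z)$ of Section~\ref{line}, for $Z=\{a(y):a\in E\}$.

For $a\in E$ define $\varepsilon_a\in H^1(X)$ by
$$\varepsilon_a=\kappa(t-a)\quad\text{if }a\in E_0,\qquad
\varepsilon_a=\kappa(t-a)-\kappa(a)=\kappa(1-t/a)\quad\text{if }a\notin E_0.$$
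In both cases $\varepsilon_a$ restricts to $\kappa(t-a(y))$ on $W_{n,y}$. Put $\gamma=2c+w$. Lemma~\ref{kummer}(1) gives two properties of $\varepsilon_a|_{W_n}$.
\begin{itemize}
\item It is zero if $a\notin p^{-n-\gamma}E_0$, because then $|t/a|\leq p^{-w}$ on $W_n$.
\item It depends only on $a$ modulo $p^{n+\gamma}E_0$. Indeed, if $b-a\in p^{n+\gamma}E_0$, then $|b-a|\leq p^{-n-c-w}$ on $B$, whereas $|t-a|\geq p^{-n}$, and $|a|\geq p^{-c}$ when $a\notin E_0$.
\end{itemize}

Let $T_n$ be the finite set of cosets of $p^{n+\gamma}E_0$ in $p^{-n-\gamma}E_0$, and let $D_n$ be the free $\Lambda$-module on $T_n$. For $m\geq n$ define $D_m\to D_n$ by sending a coset to the element of $T_n$ that contains it, or to $0$ if there is none. For $A\in T_n$ put $\varepsilon_A=\varepsilon_a|_{W_n}$, with any $a\in A$. By the two properties above, $[A]\mapsto\varepsilon_A$ is a morphism of towers $D_n\to H^1(W_n)$.

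\subsection{A Leray--Hirsch theorem}

\begin{proposition}\label{LH}
For every $i\geq0$, the maps
$$\Phi_n:H^i(B)\oplus\big(D_n\otimes H^{i-1}(B)\big)\to H^i(W_n),\qquad
(x,[A]\otimes x')\mapsto f^*x+\varepsilon_A\,f^*x',$$
form a pro-isomorphism.
\end{proposition}

\begin{proof}
{\em The fibers.} For $y\in B$ let $\phi_{n,y}:D_n\to H^1(W_{n,y})$ be the map $[A]\mapsto\varepsilon_A|_{W_{n,y}}$. Put $m=n+c+\gamma$, which does not depend on $y$. We claim that the transition maps
$${\rm coker}\,\phi_{m,y}\to{\rm coker}\,\phi_{n,y},\qquad\ker\phi_{m,y}\to\ker\phi_{n,y}$$
are zero. For the cokernels this is Lemma~\ref{curve}(2), since $m\geq n+w$ and every $\kappa(t-a(y))$ lies in the image of $\phi_{n,y}$.

For the kernels, let $A\in T_n$ and $a\in A$. Then $|a(y)|\leq p^m$, so $a(y)$ lies in a hole of $W_{m,y}$. If $b\in E$ and $b(y)$ lies in the same hole, then $\|b-a\|<p^{c-m}=p^{-n-\gamma}$, so $b\in A$. Thus $A$ is the preimage of a union of holes of $W_{m,y}$ under $a\mapsto a(y)$. Now let $\xi=\sum_{A'\in T_m}\lambda_{A'}[A']$ lie in $\ker\phi_{m,y}$. Choosing a point in each $A'$ and applying Lemma~\ref{curve}(3), we find $\sum_{A'\subset A}\lambda_{A'}=0$. This sum is the coefficient of $[A]$ in the image of $\xi$ in $D_n$, and the claim follows.

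\smallskip
{\em The total space.} Choose a primitive $N$-th root of unity in order to drop the twists. In the derived category of \'etale sheaves of $\Lambda$-modules on $B$ we have $\Hom(\Lambda[-q],\R f_{n*}\Lambda)=H^q(W_n)$. So the classes $1$ and $\varepsilon_A$ define morphisms
$$\phi_n:\Lambda\oplus D_n[-1]\to\R f_{n*}\Lambda,$$
compatible as $n$ varies. They induce $\Phi_n$ on $H^i(B,-)$, up to a sign on the second summand.

We now apply Theorem~\ref{Berk}(1), recalling that a morphism of \'etale sheaves is zero if it is zero on all stalks. By Lemma~\ref{curve}(1), both complexes have cohomology sheaves $\underline H^q$ only for $q=0,1$, and $\underline H^0(\phi_n)$ is an isomorphism. The stalks of $\underline H^1(\phi_n)$ are the $\phi_{n,y}$, so the $\underline H^1(\phi_n)$ form a pro-isomorphism by the claim. Any complex $\mathscr K$ with cohomology in degrees $0$ and $1$ has a functorial exact sequence
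$$H^{i-2}(B,\underline H^1)\to H^i(B,\underline H^0)\to H^i(B,\mathscr K)\to H^{i-1}(B,\underline H^1)\to H^{i+1}(B,\underline H^0).$$
The proposition follows from the five lemma of Section~\ref{towers}.
\end{proof}

\subsection{Proof of Theorem~\ref{key}}
We argue by induction on $d$, for all $i$ at once. If $d=0$, then $X$ is a point, both sides of $r_X$ vanish for $i>0$, and $r_X$ is the identity of $\Lambda$ for $i=0$. Let $d\geq1$. For $i=0$ the argument below is read with $S_0(E)=S_0(V)$ and $\partial=0$.

\subsubsection{The regulator and the fibration}
By the uniqueness in Proposition~\ref{reg} (that is, by density of the apartment classes),
\begin{equation}\label{c1}
r_{W_n}(\mu)=f^*r_B(\mu)\qquad\text{for }\mu\in S_i(E).
\end{equation}
For $a,\ell_0,\ell_2,\dots,\ell_i$ as in \eqref{residue}, the class $\kappa((t-a)/\ell_0)-\varepsilon_a$ comes from $H^1(X')$. Hence
\begin{equation}\label{c2}
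r_{W_n}([\ell_0,t-a,\ell_2,\dots,\ell_i])=\varepsilon_a\,f^*r_B([\ell_0,\ell_2,\dots,\ell_i])+f^*(\eta|_B)
\end{equation}
for some $\eta\in H^i(X')$. It follows that, for all $\mu\in S_i(V)$,
\begin{equation}\label{c3}
r_{W_n}(\mu)\equiv\sum_{A\in T_n}\varepsilon_A\,f^*r_B(\partial_A\mu)\pmod{f^*H^i(B)}.
\end{equation}
Indeed, both sides are continuous and linear in $\mu$, and they agree on the generators of Proposition~\ref{rec}(2) by \eqref{c1}, \eqref{c2} and \eqref{residue}.

\subsubsection{Proof of claim (1)}
The image of $r_U$ lies in the image of $H^i(U')$ for every $U'\supset U$, so only the other inclusion needs proof. We may enlarge $U$ and assume that $U=W_n(B)$.

By induction, choose $B'\supset B$ satisfying (1) for $B$ in degrees $i$ and $i-1$. By Proposition~\ref{LH} for $B'$, choose $m\geq n$ such that the image of $H^i(W_m(B'))$ in $H^i(W_n(B'))$ lies in the image of $\Phi_n$. Take $U'=W_m(B')$.

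The restriction to $U$ of a class on $U'$ is then a sum of terms $f^*r_B(\mu)$ and $\varepsilon_af^*r_B(\nu)$, with $\mu\in S_i(E)$, $a\in E$ and $\nu\in S_{i-1}(E)$. Terms of the first kind lie in the image of $r_U$ by \eqref{c1}. For the second kind, Proposition~\ref{rec}(3) lets us assume that $\nu$ is an apartment class, because $r_B$ is continuous with discrete target. By \eqref{c2}, it then suffices to show that $f^*(\eta|_B)$ lies in the image of $r_U$. But $\eta|_B$ extends to $B'$, so this is a term of the first kind.

\subsubsection{Proof of claim (2)}
Assume that $r_U(\mu)=0$ for all $U$, and fix $B$. By additivity of $\partial\mu$, the elements
$$\xi_n=\sum_{A\in T_n}[A]\otimes r_B(\partial_A\mu)\in D_n\otimes H^{i-1}(B)$$
are compatible as $n$ varies. By \eqref{c3}, for each $m$ there is $x_m\in H^i(B)$ with $(x_m,\xi_m)\in\ker\Phi_m$. These kernels form a null tower, so $\xi_n=0$ for all $n$.

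Every compact open subset $A\subset E$ is a disjoint union of elements of $T_n$, for $n$ large. Hence $r_B(\partial_A\mu)=0$. This holds for all $B$, so $\partial_A\mu=0$ by induction. By Proposition~\ref{rec}(1), $\mu\in S_i(E)$.

Now \eqref{c1} shows that $(r_B(\mu),0)\in\ker\Phi_m$ for all $m$. As before, this forces $r_B(\mu)=0$ for all $B$, and $\mu=0$ by induction. \qed

\section{Integral $p$-adic \'etale cohomology}\label{limit}

\subsection{Passage to the limit}
Apartment classes and symbols are defined with $\Z_p$-coefficients by the same formulas as before.

\begin{theorem}\label{final}
Let $i\geq0$, and let $R$ be $\Z/N$ or $\Z_p$. There is a unique continuous linear map
$$r:\Sp_i(R)^*\to H^i_{\eet}(X,R(i))$$
sending $[\ell_0,\dots,\ell_i]$ to $\psi(\ell_0,\dots,\ell_i)$. It is a $G\times\sg_K$-equivariant topological isomorphism, and it commutes with reduction of the coefficients.
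\end{theorem}

\begin{proof}
Let $R=\Z/N$, and let $(U_n)_n$ be the standard exhaustion of $X$ by affinoids, each in the interior of the next \cite[\S1]{SS}. By Theorem~\ref{key}(1), the towers $(H^q(U_n))_n$ satisfy the Mittag-Leffler condition for all $q$, with stable images $r_{U_n}(S_q(V))$. The Milnor exact sequence therefore gives
$$H^i(X)=\varprojlim_nH^i(U_n)=\varprojlim_nr_{U_n}(S_i(V)).$$
The map $r=\varprojlim_nr_{U_n}$ is surjective because $S_i(V)$ is compact, and injective by Theorem~\ref{key}(2). Being a continuous bijection from a compact space to a Hausdorff space, it is a homeomorphism.

Uniqueness, equivariance and compatibility with reduction can be checked on apartment classes, by Proposition~\ref{rec}(3). There they are clear. Indeed, $g\in G$ replaces each $\ell_j$ by $g\ell_j$ on both sides, $\sg_K$ fixes the Kummer class of a function defined over $K$, and Kummer classes commute with reduction.

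The reduction maps $\Sp_q(\Z/p^{m+1})^*\to\Sp_q(\Z/p^m)^*$ are surjective, since their images are compact and contain the apartment classes. So the towers $(H^q_{\eet}(X,\Z/p^m(i)))_m$ are surjective for all $q$. A second Milnor sequence gives topological isomorphisms
$$H^i_{\eet}(X,\Z_p(i))=\varprojlim_mH^i_{\eet}(X,\Z/p^m(i))\simeq\varprojlim_m\Sp_i(\Z/p^m)^*=\Sp_i(\Z_p)^*.$$
The apartment classes span a dense submodule of the last limit, which gives uniqueness for $R=\Z_p$.
\end{proof}

Since $\Sp_i=0$ for $i>d$, this proves Theorem~\ref{main} except for the comparison with \cite{CDN3}.

\subsection{Comparison with the rational isomorphism}
Let $i\leq d$. The isomorphism of \cite{CDN3} is also normalized by symbols, but in another model of $\Sp_i$, so it remains to match the two normalizations.

We recall that normalization from \cite[\S4.1.2, \S4.3.1, \S5]{CDN4}. Let $\sh=\Gr_1(V)$ be the space of rational hyperplanes. Let $\LC^c(\sh^{i+1},\Z)$ be the group of locally constant functions that satisfy the homogeneous cocycle relation and vanish on linearly dependent tuples. One fixes the $G$-equivariant isomorphism of Schneider--Stuhler
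$$\iota:\Sp_i(\Z)\simeq\LC^c(\sh^{i+1},\Z).$$
Let ${\rm ev}(\ell_0,\dots,\ell_i)\in\Hom(\Sp_i(\Z),\Z)$ be $\iota$ followed by evaluation at $(K\ell_0,\dots,K\ell_i)$. The rational isomorphism is the regulator, that is, the continuous linear map
$$\Sp_i(\Z_p)^*\otimes\Q_p\to H^i_{\eet}(X,\Q_p(i))=H^i_{\eet}(X,\Z_p(i))\otimes\Q_p$$
sending ${\rm ev}(\ell_0,\dots,\ell_i)$ to $\psi(\ell_0,\dots,\ell_i)$. The next lemma uses nothing about $\iota$ except that it is an equivariant isomorphism.

\begin{lemma}\label{sign}
There is a sign $\lambda=\pm1$ such that ${\rm ev}(\ell_0,\dots,\ell_i)=\lambda[\ell_0,\dots,\ell_i]$ for all linearly independent $\ell_0,\dots,\ell_i$.
\end{lemma}

\begin{proof}
View $\mu={\rm ev}(\ell_0,\dots,\ell_i)$ as a $\Z$-valued measure on $\Fl_i(V)$. Let $\mathfrak q$ be the algebra of endomorphisms of $V$ preserving each line $K\ell_j$, and let $P$ be an open pro-$p$ subgroup of $\mathfrak q^*$. Then $\mu$ is $P$-invariant.

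A flag with finite $P$-orbit is fixed by $1+x$ for all small $x\in\mathfrak q$, so it is $\mathfrak q$-stable. A $\mathfrak q$-stable subspace other than $V$ is spanned by some of the $\ell_j$. Indeed, $\mathfrak qv=V$ for $v\notin\langle\ell_0,\dots,\ell_i\rangle$, and $\mathfrak q$ contains a projector onto each $K\ell_j$ that kills the other lines. So the only flags with finite orbit are the $F^\sigma$.

Let $\Omega$ be a compact open set containing no $F^\sigma$, and let $P'\subset P$ be its stabilizer, an open subgroup. Write $\Omega=\varprojlim_n\Omega_n$ with $\Omega_n$ finite quotient $P'$-sets. All $P'$-orbits in $\Omega$ are infinite. By compactness, for each $m$ there is $n$ such that all orbits in $\Omega_n$ have at least $p^m$ elements. Their cardinalities are powers of $p$, so $p^m$ divides $\mu(\Omega)$. Hence $\mu(\Omega)=0$.

Thus $\mu=\sum_\sigma\lambda_\sigma\delta_{F^\sigma}$. The conditions $\pi_{j*}\mu=0$ give $\lambda_{\sigma\tau_j}=-\lambda_\sigma$. The $\tau_j$ generate the symmetric group, so $\mu=\lambda[\ell_0,\dots,\ell_i]$ with $\lambda\in\Z$. As $G$ acts transitively on independent tuples, $\lambda$ does not depend on the tuple. All values of all functions in $\LC^c(\sh^{i+1},\Z)$ are then multiples of $\lambda$. This group is nonzero and defined by homogeneous linear conditions, so $\lambda=\pm1$.
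\end{proof}

By Lemma~\ref{sign}, the map $\lambda r\otimes\Q_p$ and the isomorphism of \cite{CDN3} agree on apartment classes, hence everywhere by density. The isomorphisms $\lambda r$, for $R=\Z_p$ and $R=\F_p$, therefore have all the properties stated in Theorem~\ref{main}. \qed

\end{document}
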